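\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\begin{center}
{\large\bf On deciding the transcendence of infinite sums\\ in polynomial time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider convergent sums $T=\sum_{n=0}^\infty P(n)/Q(n)$, where $P,Q\in\Z[x]$ and the zeros of $Q$ are simple and rational. Such a sum is rational or transcendental. A criterion of T.~Okada tells which, but it consists of exponentially many equations. We show that the question can be decided in deterministic polynomial time, without any unproved hypothesis. The same holds for multiplicative relations among sines of rational angles, and for the Koblitz--Ogus condition on products of gamma values. We also show that an $m$-term identity of any of these kinds lies in a one-parameter family once its denominator exceeds $(2m)^{Cm}$. This is best possible apart from a factor $O(\log m)$ in the exponent.

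\medskip
\noindent{\bf MSC:} primary 11J81; secondary 11Y16, 11R18, 33B15
\end{abstract}

\section{\large Introduction}

Let $P,Q\in\Z[x]$ with $\deg P\le\deg Q-2$, and suppose that the zeros of $Q$ are simple, rational, and different from $0,1,2,\dots$. Our subject is the cost of deciding whether
\begin{equation}\label{T}
T=\sum_{n=0}^\infty\frac{P(n)}{Q(n)}
\end{equation}
is transcendental. With $\psi=\Gamma'/\Gamma$, partial fractions and the equation $\psi(x+1)=\psi(x)+1/x$ give
\begin{equation}\label{pf}
T=T_0-\sum_{i=1}^m c_i\bigl(\psi(x_i)-\psi(1)\bigr),
\end{equation}
where $T_0,c_i,x_i\in\Q$ and $0<x_i<1$. Let $N$ be the least common denominator of the $x_i$. The last sum can be written as $\sum_{n\ge1}F(n)/n$ with $F$ periodic mod $N$. All integers are given in binary, so $N$ may be exponentially large in the length of the input.

In 1973, Baker, Birch and Wirsing \cite{bbw} solved a problem of Chowla on the vanishing of $\sum F(n)/n$. In 1982, Okada \cite{ok} described all rational-valued periodic $F$ for which this series vanishes. In 2001, Adhikari, Saradha, Shorey and Tijdeman \cite{asst} proved that it is transcendental whenever it is not zero. Hence the transcendence of $T$ is decidable. However, Okada's criterion has more than $\varphi(N)$ equations and uses the prime factors of $N$. Short criteria were found by Saradha and Tijdeman \cite{st} for $\deg Q=3$, and by Yuan and Li \cite{yl} for $\deg Q=4$ with zeros in $[-1,0)$.

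Kontsevich and Zagier \cite[Problem 1]{kz} asked for an algorithm which decides the equality of two periods. In 2025, Sert\"oz, Ouaknine and Worrell \cite{sow} gave one for all 1-periods. These include $T$, but the usual integral for $T$ has an integrand with up to $N$ poles, so this does not give a polynomial bound.

The corresponding problem for sums of roots of unity is well understood. Mann \cite{ma} and Conway and Jones \cite{cj} bounded the orders which occur in a minimal vanishing sum, up to rotation. In 1984, Plaisted \cite{pl} conjectured that vanishing can be tested in polynomial time when the order is given in factored form. Cheng, Tarasov and Vyalyi \cite{ctv} proved this, even without the factorization, and asked about expressions which also involve products. In 2021, Balaji, Perifel, Shirmohammadi and Worrell \cite{bpsw} placed that problem in coNP, and gave a randomized polynomial-time algorithm under the generalized Riemann hypothesis.

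We treat the following three conditions on $c=(c_1,\dots,c_m)\in\Q^m$ together. Here $\saw{x}=\{x\}-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ for $x\in\Z$.
\begin{align}
&\sum_{i=1}^m c_i\bigl(\psi(x_i)-\psi(1)\bigr)=0,\tag{a}\\
&\prod_{i=1}^m(2\sin\pi x_i)^{c_i}=1,\tag{b}\\
&\sum_{i=1}^m c_i\saw{ax_i}=0\quad\text{for all $a$ coprime to $N$.}\tag{c}
\end{align}
Condition (b) is the multiplicative analogue of Plaisted's problem, and is a case of the problem studied in \cite{bpsw}. Condition (c) is that of Koblitz and Ogus \cite{ko}, who showed that it makes $\prod(\Gamma(x_i)/\sqrt\pi)^{c_i}$ algebraic. When all $c_i=1$ it describes the Hodge classes on Fermat varieties \cite{ao}. We know of no earlier deterministic polynomial-time test for any of the three.

Section 2 contains the known results that we use and three lemmas. In Section 3 we prove the following theorem.

\begin{theorem}
There is a deterministic polynomial-time algorithm which, given rational numbers $x_1,\dots,x_m\in(0,1)$, computes a basis of the space of solutions $c\in\Q^m$ of each of {\rm(a)}, {\rm(b)} and {\rm(c)}. Consequently, given the coefficients of $P$ and $Q$, one can decide in deterministic polynomial time whether the sum \eqref{T} is rational or transcendental.
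\end{theorem}

The constants in the running time are very large, and we make no practical claim. The theorem does not cover irrational $c_i$, nor the general problem of \cite{bpsw}. A recent preprint of Xiang \cite[Proposition 3.2]{xi} states that $\pi,\Gamma(x_1),\dots,\Gamma(x_m)$ are algebraically independent exactly when (c) has no nonzero solution. Granting that result, which we do not use, Theorem 1.1 decides this independence in polynomial time.

In Section 4 we deduce an analogue of Mann's theorem. For explicit results on identities with four terms, see Aoki \cite{ao}, Myerson \cite{my} and \cite{yl}.

\begin{theorem}
There is an absolute constant $C$ with the following property. Let $x_1,\dots,x_m\in(0,1)$ be rational, with least common denominator $N>(2m)^{Cm}$. Then there are integers $r_1,\dots,r_m$, not all zero, such that every solution $c$ of {\rm(a)}, {\rm(b)} or {\rm(c)} satisfies the same condition at the points
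$$\{x_1+r_1\theta\},\ \dots,\ \{x_m+r_m\theta\},$$
for every $\theta\in\Q$ for which none of these points is $0$.
\end{theorem}

The bound cannot be lowered to $2^m$. Indeed, for $m\ge2$ and $x_i=\{\frac12+\frac{2^i}{2^m-1}\}$ we have $N=2(2^m-1)$ and
$$\prod_{i=1}^m2\sin\pi x_i=\prod_{i=1}^m\Bigl|2\cos\frac{2^i\pi}{2^m-1}\Bigr|=1 .$$
This identity lies in no such family, since a moving factor can be made to tend to $0$.

\section{\large Preliminaries}

The letters $p,q$ denote primes, and $\varphi,\mu,\omega,\Lambda,v_p$ have their usual meanings. We write $\one[\,\cdot\,]$ for the indicator of a statement and $\delta_b$ for the indicator function of a point $b$. Put
$$X=\Q/\Z,\qquad X_N=\{x\in X\mid Nx=0\},\qquad G_n=(\Z/n\Z)^\times .$$
The points of order $n$ in $X$ are the $a/n$ with $a\in G_n$.

Let $R$ be a commutative $\Q$-algebra, and let $R[X]$ be the free $R$-module on symbols $[x]$, $x\in X$. For $f=\sum c_i[x_i]$ we write $f(x)$ for the coefficient of $[x]$, and we put $f^-=\sum c_i[-x_i]$. For a function $\lambda$ on $X$ we put $\lambda(f)=\sum c_i\lambda(x_i)$.

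Let $\tau$ be a completely multiplicative function from the positive integers to $R$. The main cases are $\tau=1$ and $\tau=\id$, where $\id(n)=n$. Define
$$\rho_p(x)=\sum_{py=x}[y]-\tau(p)[x].$$
Let $\cD(\tau)$ be the submodule generated by all $\rho_p(x)$, and $\cD_N(\tau)$ the submodule generated by those supported on $X_N$. A function $\lambda$ on $X$ which vanishes on $\cD(\tau)$ is called a $\tau$-\emph{distribution}.

For $p\mid d$, the fibres of $G_d\to G_{d/p}$ have $k_p$ elements, where $k_p=p$ if $p^2\mid d$ and $k_p=p-1$ otherwise. Let $I_p$ be the operator which averages a function on $G_d$ over these fibres, and put
$$\Pi_d=\prod_{p\mid d}(1-I_p).$$
Thus $1-I_p$ compares a function with its twists by the units congruent to $1$ mod $d/p$. Differences of this kind are used in \cite{yl} to shorten vanishing sums. On complex-valued functions, $\Pi_d$ is the orthogonal projection onto the span of the primitive characters.

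We need three known results. In the first two, $F:\Z\to\Q$ has period $N$ and $F(1)+\dots+F(N)=0$.

\medskip
\noindent{\bf Theorem A.} (Okada \cite{ok}, in the form given in \cite{st}.) {\it Let $M$ be the set of positive integers all of whose prime factors divide $N$. If $\sum_{n\ge1}F(n)/n=0$, then $\sum_{k\in M}F(ak)/k=0$ for every $a$ coprime to $N$.}

\medskip
\noindent{\bf Theorem B.} (\cite{asst}.) {\it The number $\sum_{n\ge1}F(n)/n$ is zero or transcendental.}

\medskip
\noindent{\bf Theorem C.} (Dirichlet; see \cite[Chapter 4]{wa}.) {\it Let $\chi$ be a primitive character mod $d>1$. If $\chi$ is odd, then $\sum_{b\in G_d}\chi(b)\saw{b/d}\ne0$. If $\chi$ is even, then $\sum_{b\in G_d}\chi(b)\log|2\sin(\pi b/d)|\neq0$.}

\medskip
The next two lemmas are standard in the theory of distributions; compare \cite{ba,ko,ku}. We prove them in the form that we need.

\begin{lemma}
Let $f\in R[X_N]$ with $f\notin\cD(\tau)$. Choose $f'\in f+\cD_N(\tau)$ so that the largest order $d$ of a point in its support is as small as possible. Put $h(b)=f'(b/d)$ for $b\in G_d$. Then $\Pi_dh\ne0$.
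\end{lemma}

\begin{proof}
For $d=1$ this is clear, since $f'\ne0$. Suppose that $d>1$ and $\Pi_dh=0$. Expanding $h=(1-\Pi_d)h$, we see that $h$ is a linear combination of indicator functions of fibres of the maps $G_d\to G_{d/p}$. The fibre above $a$ consists of the numerators of the points of order $d$ in $\rho_p(ap/d)$, and the other points of this element have smaller order. Subtracting multiples of these elements from $f'$ lowers $d$, a contradiction.
\end{proof}

We call this $d$ the \emph{level} of $f$.

\begin{lemma}
Let $R=\Q$, and let $\lambda:X_N\to\mathbb C$ vanish on $\cD_N(\tau)$. Suppose that $f\in\Q[X_N]\setminus\cD(\tau)$ has level $d$, and that
\begin{equation}\label{twist}
\sum_x f(x)\lambda(ax)=0\quad\text{for all }a\in G_N.
\end{equation}
Then $\sum_{b\in G_d}\chi(b)\lambda(b/d)=0$ for some primitive character $\chi$ mod $d$. If $f^-=\varepsilon f$ with $\varepsilon=\pm1$, we may take $\chi(-1)=\varepsilon$.
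\end{lemma}

\begin{proof}
Take $f'$ and $h$ from Lemma 2.1. The module $\cD_N(\tau)$ is stable under $[x]\mapsto[ax]$, so $f'$ also satisfies \eqref{twist}. If $f^-=\varepsilon f$, we may replace $f'$ by $(f'+\varepsilon f'^-)/2$, so that $h(-b)=\varepsilon h(b)$. As $\Pi_dh\ne0$, there is a primitive $\chi$ with $\sum_bh(b)\overline\chi(b)\ne0$, and it has the required parity.

Multiply \eqref{twist} for $f'$ by $\chi(a)$ and sum over $a$. A point of order $n<d$ contributes nothing, because $\chi$ is nontrivial on the kernel of $G_N\to G_n$. What remains is
$$\frac{\varphi(N)}{\varphi(d)}\Bigl(\sum_{b\in G_d}h(b)\overline\chi(b)\Bigr)\Bigl(\sum_{b\in G_d}\chi(b)\lambda(b/d)\Bigr)=0,$$
and the lemma follows.
\end{proof}

The third lemma is a weighted form of the prime-by-prime argument of \cite{ma,cj}. The weights make the bound polynomial in the number of terms.

\begin{lemma}
Let $h=\sum_{j=1}^Lv_j\delta_{b_j}$, with $v_j\in R$ and $b_j\in G_d$, satisfy $\Pi_dh=0$. Colour the indices so that $(b_j-b_k)/d$ has order greater than $6L^4$ in $X$ whenever $j$ and $k$ have different colours. Then $\Pi_d$ annihilates the part of $h$ belonging to each colour.
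\end{lemma}

\begin{proof}
We first prove a more general statement.

{\bf Claim.} Let $Z=Z_1\times\dots\times Z_s$ be a product of finite sets with $|Z_l|\ge2$. Let $\Pi=\prod_l(1-I_l)$, where $I_l$ averages over the $l$-th coordinate. Let $z_j\in Z$ be coloured points with weights $\beta_j>0$ of total at most $L$. Suppose that
\begin{equation}\label{sep}
\beta_j\beta_k\prod_{l:\ z_{jl}\ne z_{kl}}(|Z_l|-1)>L^2
\end{equation}
whenever the colours of $j$ and $k$ differ. If $\Pi$ annihilates $h=\sum v_j\delta_{z_j}$, then it annihilates the part belonging to each colour.

For $s=0$, \eqref{sep} is impossible, so there is at most one colour. For $s>0$, let $\Pi'$ be the operator for the first $s-1$ coordinates. Let $y_0\in Z_s$ be a value of the last coordinate which carries the least total weight. For any function $h$, the equation $\Pi h=0$ is equivalent to
$$\Pi'\bigl(h(\cdot,y)-h(\cdot,y_0)\bigr)=0\quad\text{for all }y\ne y_0 .$$
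Fix $y$. Keep the points with last coordinate $y$ or $y_0$, multiply the weights of the latter by $|Z_s|-1$, and delete the last coordinate. The total weight is still at most $L$, because each of the $|Z_s|-1$ values other than $y$ carried at least as much weight as $y_0$. The left side of \eqref{sep} has not decreased. By induction the displayed equation holds for each colour separately. This proves the Claim.

If $2\,\|\,d$, then $\Pi_d=0$ and there is nothing to prove. Otherwise $\Pi_d$ acts separately on each residue class of $G_d$ modulo $d/\prod_{p\mid d}p$, and such a class is a product of sets of sizes $k_p\ge2$. If two of its elements $b,b'$ differ exactly at the primes dividing a squarefree number $k$, then $(b-b')/d$ has order $k$. Moreover $k\le6\prod_{p\mid k}(k_p-1)^2$, since $p\le(p-2)^2$ for $p\ge5$. So the Claim applies with all weights equal to $1$.
\end{proof}

\section{\large Proof of Theorem 1.1}

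Until Proposition 3.4, let $x_1,\dots,x_m$ be arbitrary points of $X$, not necessarily distinct. Write $x_i=a_i/n_i$ with $a_i\in G_{n_i}$, let $N$ be the least common multiple of the $n_i$, and let
$$f=\sum_{i=1}^mc_i[x_i],\qquad c_i\in R.$$
Our aim is to test whether $f\in\cD(\tau)$. We first give a criterion with exponentially many terms and a free parameter $t$. We then choose $t$ so that all but polynomially many terms can be omitted.

Let $G=\prod_p\Z_p^\times$. An element $g\in G$ has a residue in every $G_n$. Its $p$-component has base $p$ digits $g_{p,0}\in\{1,\dots,p-1\}$ and $g_{p,k}\in\{0,\dots,p-1\}$ for $k\ge1$. Fix $d\ge1$. The digits with $k<v_p(d)$ amount to the residue $b\in G_d$ of $g$. Collect the others in
$$t=(t_p)_p,\qquad t_p=(g_{p,k})_{k\ge v_p(d)} .$$
This identifies $G$, as a set, with a product $G_d\times\Omega_d$. We give $\Omega_d$ the probability measure for which the digits are independent and uniform.

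If $n=de$ and $a\in G_n$, then the set of $g\equiv a\pmod n$ has the form $\{b\}\times A$. Here $A=\prod_pA_p$, and $A_p$ prescribes the first $v_p(e)$ digits of $t_p$. We have
\begin{equation}\label{meas}
\Pr(A_p)\le\frac1{p-1}\quad(p\mid e),\qquad
\Pr(A)=\frac{\varphi(d)}{\varphi(n)}\le\frac1{\varphi(e)}\le\sqrt{\frac2e}.
\end{equation}

Let $\sigma_p\in G$ have component $1$ at $p$ and component $p$ at every other prime. For squarefree $u$ put $\sigma_u=\prod_{p\mid u}\sigma_p$. Let $x=a/n$ have order $n$. If $d\nmid n$, put $F_d[x]=0$. If $d\mid n$, let $w$ be the product of the primes dividing $n$ but not $d$, and put
$$F_d[x](g)=\sum_{u\mid w}\mu(u)\,\tau\Bigl(\frac n{du}\Bigr)\,\one[\sigma_ug\equiv a\ (\mathrm{mod}\ n)].$$
This is a form of the Euler factors which occur in the universal distribution \cite{ku}. Extend $F_d$ linearly to $R[X]$. For $t\in\Omega_d$ define a function on $G_d$ by
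$$\Psi_d(f;t)=\Pi_d\bigl(F_df(\cdot,t)\bigr).$$

\begin{proposition}
If $f\in\cD(\tau)$, then $\Psi_d(f;t)=0$ for all $d$ and $t$. If $f\notin\cD(\tau)$, then there is a $d$ for which $\Psi_d(f;t)$ is nonzero and independent of $t$.
\end{proposition}

\begin{proof}
For the first assertion take $f=\rho_p(x)$, where $x=a/n$ has order $n$. We may assume that $d\mid pn$, since otherwise $F_df=0$. The solutions of $py=x$ of order $pn$ are the $a'/(pn)$ with $a'\in G_{pn}$ and $a'\equiv a\pmod n$. If $p\nmid n$ there is one more solution $y_0=a_0/n$, where $pa_0\equiv a\pmod n$. Let $w'$ be the product of the primes dividing $pn$ but not $d$. The solutions of order $pn$ contribute
$$Y(g)=\sum_{u\mid w'}\mu(u)\,\tau\Bigl(\frac{pn}{du}\Bigr)\,\one[\sigma_ug\equiv a\ (\mathrm{mod}\ n)]$$
to $F_df$.

{\bf Case 1.} $d\nmid n$. Then $v_p(d)=v_p(n)+1$ and $F_df=Y$. As $Y$ depends only on $g$ mod $n$, it does not depend on the digit $g_{p,v_p(d)-1}$. Hence $1-I_p$ annihilates $Y(\cdot,t)$.

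{\bf Case 2.} $d\mid n$ and $p\mid n$. Then $w'=w$ and $Y=\tau(p)F_d[x]$, so $F_df=0$.

{\bf Case 3.} $d\mid n$ and $p\nmid n$. Then $w'=pw$. The terms of $Y$ with $p\nmid u$ give $\tau(p)F_d[x]$. Since $\sigma_p\equiv p\pmod n$, those with $p\mid u$ give $-F_d[y_0]$. Again $F_df=0$.

For the second assertion take $f',d,h$ from Lemma 2.1. Then $F_df'(b,t)=h(b)$. By the first assertion, $\Psi_d(f;t)=\Psi_d(f';t)=\Pi_dh\ne0$.
\end{proof}

We now fix the parameters. Let $D$ be the least positive integer with $D!\ge2^{40D}m^4$, and put
$$K=D!,\qquad L=2^Dm,\qquad E=8D+10+\lceil\log_2m\rceil .$$
By minimality $K\le2^{41D}m^4$, and $2^{41D}=O((D!)^{1/5})$. Clearly $D\ge4$. Thus
\begin{equation}\label{par}
K=O(m^5),\qquad 6L^4\le K,\qquad 2^E\le2^{8D+11}m\le K .
\end{equation}

For $d\mid n_i$ put $e_i=n_i/d$, and let $w_i$ be the product of the primes dividing $n_i$ but not $d$. A \emph{term} at $d$ is a pair $(i,u)$ with $d\mid n_i$ and $u\mid w_i$. The set of $g$ with $\sigma_ug\equiv a_i\pmod{n_i}$ has the form $\{b_{iu}\}\times A_{iu}$, where
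\begin{equation}\label{b}
ub_{iu}\equiv a_i\pmod d .
\end{equation}
Therefore
\begin{equation}\label{F}
F_df(\cdot,t)=\sum_{(i,u)}c_i\,\mu(u)\,\tau(e_i/u)\,\one[t\in A_{iu}]\,\delta_{b_{iu}} .
\end{equation}
Call a term \emph{short} if $e_i\le K$, and \emph{long} otherwise. For a short term $\omega(e_i)<D$, because a product of $D$ distinct primes exceeds $D!$. As $w_i\mid e_i$, there are at most $L$ short terms. Let $S_d(f;t)$ be the part of \eqref{F} formed by the short terms.

The next proposition is the main step. Its proof interpolates on a random subcube, a technique from the local correction of polynomials \cite{bss,abpss}. It also uses the method of conditional expectations \cite{as}.

\begin{proposition}
Given $x_1,\dots,x_m$ and $d$, one can compute in deterministic polynomial time the relevant digits of a point $t^{(d)}\in\Omega_d$ with the following property. For every $R$, $\tau$ and $c\in R^m$, if $\Psi_d(f;t)$ is independent of $t$, then it equals $\Pi_dS_d(f;t^{(d)})$.
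\end{proposition}

\begin{proof}
Let $t\in\Omega_d$. Choose independently a random point $s\in\Omega_d$ and, for each prime $p\le K$, a uniformly random label $\kappa(p)\in\{1,\dots,8D\}$. For $J\subseteq\{1,\dots,8D\}$ define $t^J\in\Omega_d$ by
$$t^J_p=\begin{cases}t_p,&\text{if $p\le K$ and $\kappa(p)\in J$,}\\ s_p,&\text{otherwise.}\end{cases}$$
With $\eta=|J|/(8D)$, we have for $A=A_{iu}$
\begin{equation}\label{prob}
\Pr(t^J\in A)=\prod_{p\le K}\bigl(\eta\,\one[t_p\in A_p]+(1-\eta)\Pr(A_p)\bigr)\prod_{p>K}\Pr(A_p).
\end{equation}
We shall choose $t$ so that the sum of \eqref{prob}, over all long terms and all $J$ with $|J|\le D$, is less than $1$. There are at most $2^{8D}$ such $J$, and for each of them $\eta\le1/8$. The long terms are of three kinds.

(i) Terms with $\omega(w_i)>E$. By \eqref{meas}, each prime $p\ge11$ dividing $w_i$ gives a factor at most $\frac18+\frac1{10}<\frac14$ in \eqref{prob}. So \eqref{prob} is at most $4^{4-\omega(w_i)}$. There are $2^{\omega(w_i)}$ values of $u$. Whatever $t$ is, these terms contribute at most
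$$2^{8D}\cdot m\cdot2^{8-E}\le\tfrac14 .$$

(ii) Terms with $\omega(w_i)\le E$ for which $e_i$ has a prime factor $p>K$. Whatever $t$ is, \eqref{prob} is at most $1/K$ by \eqref{meas}.

(iii) The remaining long terms. Here $e_i$ can be factored by trial division up to $K$, and there are at most $2^Em$ terms. So we can list these terms and their sets $A_{iu}$ in polynomial time. Let $W(t)$ be their total contribution. If $t$ is itself random, the mean of \eqref{prob} is $\Pr(A)$, which is at most $\sqrt{2/K}$ by \eqref{meas}.

The function $W$ depends on at most $\log_2N$ digits of $t$, each with at most $K$ possible values. When some digits are fixed, the conditional mean of $W$ is obtained by replacing each $\one[t_p\in A_p]$ in \eqref{prob} by the corresponding conditional probability. It can therefore be computed exactly in polynomial time. We fix the digits one at a time, never increasing the conditional mean, and set all other digits equal to $1$. This gives a point $t=t^{(d)}$ at which $W$ does not exceed its mean.

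There are at most $2^Em$ terms of kinds (ii) and (iii) together. At $t=t^{(d)}$ they contribute at most
$$2^{8D}\cdot2^Em\cdot\sqrt{2/K}\le\frac{2^{16D+12}m^2}{2^{20D}m^2}<\tfrac12 .$$
So the whole sum is less than $1$. Hence there exist $s$ and $\kappa$ such that no $t^J$ with $|J|\le D$ lies in the set $A_{iu}$ of a long term. Fix such $s$ and $\kappa$; the algorithm does not need to find them.

Now suppose that $\Psi_d(f;\cdot)$ has the constant value $\Psi$, and put
$$\Phi(J)=\Pi_dS_d(f;t^J)-\Psi .$$
If $|J|\le D$, the long terms of \eqref{F} vanish at $t^J$, so $\Phi(J)=0$. For a short term, whether $t^J\in A_{iu}$ depends only on which of the labels $\kappa(p)$, $p\mid e_i$, belong to $J$. There are fewer than $D$ such labels. Thus $\Phi$ is a multilinear polynomial of degree at most $D$ in the variables $\one[k\in J]$, that is,
$$\Phi(J)=\sum_{J'\subseteq J,\ |J'|\le D}\phi_{J'}\qquad\text{for all }J .$$
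Since $\Phi(J)=0$ for $|J|\le D$, induction on $|J'|$ shows that every $\phi_{J'}$ is zero. In particular $\Phi(J)=0$ for $J=\{1,\dots,8D\}$. For this $J$ the points $t^J$ and $t$ agree at all $p\le K$, so $S_d(f;t^J)=S_d(f;t)$.
\end{proof}

Let $\Delta$ be the set of the numbers $n_i/e$ with $1\le i\le m$, $e\mid n_i$ and $e\le K$.

\begin{proposition}
We have $f\in\cD(\tau)$ if and only if
\begin{equation}\label{crit}
\Pi_dS_d(f;t^{(d)})=0\qquad\text{for all }d\in\Delta .
\end{equation}
In particular, this property depends on $\tau$ only through $\tau(1),\dots,\tau(K)$. If $R=\Q$ and $\tau$ is $1$ or $\id$, then a system of linear equations in $c$ equivalent to \eqref{crit} can be computed in deterministic polynomial time.
\end{proposition}

\begin{proof}
If $f\in\cD(\tau)$, then \eqref{crit} follows from Propositions 3.1 and 3.2. If $f\notin\cD(\tau)$, the same propositions give a $d$ with $\Pi_dS_d(f;t^{(d)})\ne0$. There is then a short term at $d$, so $d\in\Delta$. This proves the first two assertions.

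The rest is a sparse zero test of the kind used in \cite{ctv,bpsw}. The set $\Delta$ has at most $mK$ elements. For $d\in\Delta$ we can compute $h=S_d(f;t^{(d)})$ as a sum $\sum v_j\delta_{b_j}$ of at most $L$ terms, where the $v_j$ are linear forms in $c$. By trial division write $d=d'd''$, where the primes dividing $d'$ are at most $K$ and those dividing $d''$ exceed $K$.

Colour $j$ by the residue of $b_j$ mod $d''$. If two colours differ, the order of $(b_j-b_k)/d$ has a prime factor greater than $K\ge6L^4$. By Lemma 2.3, $\Pi_dh=0$ if and only if $\Pi_d$ annihilates the part of each colour. On $G_d=G_{d'}\times G_{d''}$ such a part is $h'\otimes\delta_{b''}$, and its image is $\Pi_{d'}h'\otimes\Pi_{d''}\delta_{b''}$. The second factor takes the value $\prod_{p\mid d''}(1-1/k_p)\ne0$ at $b''$. So the condition is $\Pi_{d'}h'=0$.

As $\Pi_{d'}$ is an orthogonal projection, $\|\Pi_{d'}h'\|^2=\langle\Pi_{d'}h',h'\rangle$. It is therefore enough to require that $\Pi_{d'}h'$ vanish at the points $b_j$ of this colour. These equations can be written down from the formula
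$$(\Pi_{d'}\delta_b)(b')=\prod_{p^v\|d'}\Bigl(\one[b\equiv b'\ (\mathrm{mod}\ p^v)]-\frac1{k_p}\one[b\equiv b'\ (\mathrm{mod}\ p^{v-1})]\Bigr).$$
We obtain at most $mKL$ equations, with coefficients of polynomial length.
\end{proof}

We return to conditions (a), (b) and (c). From now on $R=\Q$ unless we say otherwise. We regard $\psi$ as a function on $X$ by using representatives in $(0,1]$. Put $\ell(x)=\log|2\sin\pi x|$ for $x\ne0$, and $\ell(0)=0$. For $x$ of order $n$ put
$$\ell_0(x)=\frac{\Lambda(n)}{\varphi(n)},\qquad
\nu_p(x)=\begin{cases}v_p(n)+\frac1{p-1},&p\mid n,\\0,&p\nmid n.\end{cases}$$
The multiplication formulas for $\psi$ and for the sine read
\begin{equation}\label{mult}
\sum_{py=x}\psi(y)=p\,\psi(x)-p\log p,\qquad
\sum_{py=x}\ell(y)=\ell(x)+\one[x=0]\log p .
\end{equation}
Counting the solutions $y$ of each order gives
\begin{equation}\label{nu}
\sum_{qy=x}\nu_p(y)=q\,\nu_p(x)+p\,\one[q=p].
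\end{equation}
The next proposition restates, in our notation, the criteria of Okada \cite{ok}, Bass \cite{ba}, and Koblitz and Ogus \cite{ko}.

\begin{proposition}
Let $x_1,\dots,x_m\in(0,1)$ be rational, and put $f_0=f-(\sum_ic_i)[0]$. Then:

{\rm(a)} holds if and only if $f_0\in\cD(\id)$ and $\nu_p(f_0)=0$ for all $p$;

{\rm(b)} holds if and only if $f+f^-\in\cD(1)+\Q\cdot[0]$ and $\ell_0(f)=0$;

{\rm(c)} holds if and only if $f-f^-\in\cD(1)$.
\end{proposition}

\begin{proof}
(a) The condition says that $\psi(f_0)=0$. By \eqref{mult} and \eqref{nu}, $\psi+\sum_p\nu_p\log p$ is an $\id$-distribution. So $\psi(f_0)=-\sum_p\nu_p(f_0)\log p$ whenever $f_0\in\cD(\id)$. The logarithms of the primes are linearly independent over $\Q$. It remains to show that $\psi(f_0)=0$ implies $f_0\in\cD(\id)$.

Put $F(n)=f_0(n/N)$. Then $\sum F(n)/n=-\psi(f_0)/N=0$. For $x\in X_N$ let
$$\lambda(x)=\sum_{k\in M,\ k/N=x\text{ in }X}\frac1k .$$
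Theorem A says that $f_0$ and $\lambda$ satisfy \eqref{twist}. If $\rho_p(x)$ is supported on $X_N$, then $p\mid N$, and $k/N=x$ forces $p\mid k$. Hence $\sum_{py=x}\lambda(y)=p\lambda(x)$, so $\lambda$ vanishes on $\cD_N(\id)$. For a primitive $\chi$ mod $d$ with $d\mid N$ we have
$$\sum_{b\in G_d}\chi(b)\lambda(b/d)=\frac dN\sum_{k\in M}\frac{\chi(k)}k=\frac dN\prod_{p\mid N}\Bigl(1-\frac{\chi(p)}p\Bigr)^{-1}\ne0 .$$
By Lemma 2.2, $f_0\in\cD(\id)$.

(b) The condition says that $\ell(f)=0$. The number $\ell_0(x)$ is the mean of $\ell(gx)$ over $g\in G$, so $\ell_0$ satisfies the same formula \eqref{mult} as $\ell$. Thus $\lambda=\ell-\ell_0$ is an even $1$-distribution with $\lambda(0)=0$. This proves that the stated conditions are sufficient.

Conversely, let $\ell(f)=0$. We have $|2\sin\pi x|^2=(1-e^{2\pi ix})(1-e^{-2\pi ix})$. Clearing the denominators of the $c_i$ and applying Galois automorphisms, we get $\sum c_i\ell(ax_i)=0$ for all $a\in G_N$. Averaging over $a$ gives $\ell_0(f)=0$. So $f+f^-$ and $\lambda$ satisfy \eqref{twist}. As $\ell_0$ is constant on the points of a given order, Lemma 2.2 and Theorem C show that $f+f^-$ lies in $\cD(1)$ or has level $1$. In both cases it lies in $\cD(1)+\Q\cdot[0]$.

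(c) For each $g\in G$ the function $x\mapsto\saw{gx}$ is an odd $1$-distribution. This gives sufficiency. Necessity follows from Lemma 2.2, applied to $f-f^-$ with $\varepsilon=-1$, and Theorem C.
\end{proof}

\noindent{\bf Proof of Theorem 1.1.} Apply Proposition 3.3 to the $2m+1$ points $\pm x_1,\dots,\pm x_m,0$, and let $K$ be the parameter for this list. The three membership conditions in Proposition 3.4 become systems of linear equations of polynomial size. In case (b) there is one extra unknown, the coefficient of $[0]$, which we eliminate.

The condition $\ell_0(f)=0$ says that, for each $p$, the sum of $c_i/\varphi(n_i)$ over those $i$ for which $n_i$ is a power of $p$ is zero. Prime powers can be recognized in deterministic polynomial time \cite{aks}.

The equations $\nu_p(f_0)=0$ with $p\le K$ can be written down directly. Those with $p>K$ follow from $f_0\in\cD(\id)$. To see this, take $R=\Q[z]/(z^2)$ and $\tau(n)=n(1+v_p(n)z)$. This $\tau$ agrees with $\id$ up to $K$, so $f_0\in\cD(\tau)$ by Proposition 3.3. By \eqref{nu}, $1+z\nu_p$ is a $\tau$-distribution. Hence $\nu_p(f_0)=0$.

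Gaussian elimination now gives the three bases.

Finally, the zeros of $Q$ can be found in polynomial time \cite{lll}, and with them the $c_i$ and $x_i$ in \eqref{pf}. We do not need to compute $T_0$. If (a) holds, then $T=T_0$ is rational. Otherwise $T$ is transcendental by Theorem B.\hfill$\Box$

\section{\large Proof of Theorem 1.2}

We first show that a relation survives any motion of its points which respects all two-term equations with small coefficients.

\begin{proposition}
Let $x_1,\dots,x_m\in X$, and let $K$ be as in Section 3. Let $r_1,\dots,r_m$ be integers such that
\begin{equation}\label{slope}
ax_i=bx_j\ \text{ with }1\le a,b\le K^3\quad\Longrightarrow\quad ar_i=br_j .
\end{equation}
Suppose that $\tau$ is rational-valued and that $f=\sum c_i[x_i]\in\cD(\tau)$. Then there are finitely many primes $p_k$, points $z_k\in X$ and numbers $\gamma_k,s_k\in\Q$ such that
\begin{equation}\label{fam}
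\sum_ic_i[x_i+r_i\theta]=\sum_k\gamma_k\,\rho_{p_k}(z_k+s_k\theta)\qquad\text{for all }\theta\in\Q .
\end{equation}
\end{proposition}

\begin{proof}
Fix $d\in\Delta$, and give the short term $(i,u)$ the colour $r_ie_i/u\in\Q$. By \eqref{b} we have $u\cdot(b_{iu}/d)=e_ix_i$ in $X$. Suppose that $(b_{iu}-b_{ju'})/d$ has order $k\le K$ for two short terms. Then
$$ku'e_i\,x_i=kue_j\,x_j ,$$
and both multipliers are at most $K^3$. By \eqref{slope} the two terms have the same colour. So \eqref{crit}, \eqref{par} and Lemma 2.3 show that $\Pi_d$ annihilates the part of $S_d(f;t^{(d)})$ of each colour.

The terms of colour $0$ are those with $r_i=0$. By Proposition 3.3,
$$\sum_{r_i=0}c_i[x_i]\in\cD(\tau).$$
For the other terms let $R$ be the group algebra of $\Q^\times$ over $\Q$, with basis elements $\langle y\rangle$. Put
$$\tau^*(n)=\tau(n)\langle n\rangle,\qquad f^*=\sum_{r_i\ne0}c_i\langle r_i\rangle[x_i].$$
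Formed with $\tau^*$, the function $S_d(f^*;t^{(d)})$ is the sum over the nonzero colours $y$ of $\langle y\rangle$ times the part of colour $y$ above. Hence $f^*\in\cD(\tau^*)$, again by Proposition 3.3. Thus $f^*$ is a rational linear combination of elements
$$\sum_{pz=x}\langle y\rangle[z]-\tau(p)\langle py\rangle[x].$$
The $\Q$-linear map $\langle y\rangle[x]\mapsto[x+y\theta]$ sends such an element to $\rho_p(x+py\theta)$. It sends $f^*$ to $\sum_{r_i\ne0}c_i[x_i+r_i\theta]$. Adding the part with $r_i=0$, we get \eqref{fam}.
\end{proof}

\noindent{\bf Proof of Theorem 1.2.} Let $K$ be the parameter for $2m+1$ points, and put $H=K^3$. By \eqref{par} there is an absolute $C$ with $H^{5m}\le(2m)^{Cm}$. By a \emph{link} we mean an equation $ax_i=bx_j$ in $X$ with $1\le|a|,|b|\le H$, where $i=j$ is allowed. The links define a graph on $\{1,\dots,m\}$.

Consider a connected component with $s$ vertices. Choose a spanning tree with root $i_0$, and one link for each edge of the tree. Let $U\le H^{2(s-1)}$ be the product of the numbers $|ab|$ over these links. Put $r_{i_0}=U$, and define the other $r_i$ in the component by requiring $ar_i=br_j$ along the tree. Following the path from $i_0$ to $i$, we see that $r_i$ is a nonzero integer with
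$$|r_i|\le H^{3(s-1)},\qquad Ux_i=r_ix_{i_0}\ \text{ in }X.$$
Suppose that some link in the component has $V=|ar_i-br_j|\ne0$. Then $Vx_{i_0}=0$. So every point of the component is annihilated by the positive integer $UV\le2H^{5s-4}\le H^{5s}$.

If this happened in every component, we would have $N\le H^{5m}$, contrary to the hypothesis. Hence in some component $ar_i=br_j$ holds for all links. Keep the $r_i$ of that component, and put $r_i=0$ elsewhere.

Attach the integers $r_i,-r_i,0$ to the points $x_i,-x_i,0$. This list satisfies \eqref{slope}. For the pairs involving $0$, note that $ax_i=0$ with $1\le a\le H$ gives the link $ax_i=-ax_i$, and so $r_i=0$. We now use Propositions 3.4 and 4.1.

{\bf Case 1.} (a) holds. Apply \eqref{fam} to $f_0$, with $\tau=\id$. By \eqref{mult}, the value of $\psi$ on the right side is $-\sum_k\gamma_kp_k\log p_k$. This does not depend on $\theta$, and it is $0$ at $\theta=0$.

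{\bf Case 2.} (b) holds. Apply \eqref{fam} to an element $f+f^--c_0[0]$ of $\cD(1)$. By \eqref{mult},
$$2\sum_ic_i\,\ell(x_i+r_i\theta)=\sum_k\gamma_k\,\one[z_k+s_k\theta=0\text{ in }X]\log p_k .$$
The right side takes one value for all rational $\theta$ outside a discrete set. The left side extends continuously to the open set of real $\theta$ for which no $x_i+r_i\theta$ is an integer. So it is constant on that set, and it is $0$ at $\theta=0$.

{\bf Case 3.} (c) holds. Apply \eqref{fam} to $f-f^-$. The right side lies in $\cD(1)$, so (c) holds at the new points by Proposition 3.4.

In each case the condition persists, which proves Theorem 1.2.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{asst} S. D. Adhikari, N. Saradha, T. N. Shorey and R. Tijdeman, Transcendental infinite sums, {\it Indag. Math.} 12 (2001), 1--14.

\bibitem{aks} M. Agrawal, N. Kayal and N. Saxena, PRIMES is in P, {\it Ann. of Math.} 160 (2004), 781--793.

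\bibitem{as} N. Alon and J. H. Spencer, {\it The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{abpss} P. Amireddy, A. R. Behera, M. Paraashar, S. Srinivasan and M. Sudan, Low degree local correction over the Boolean cube, arXiv:2411.07374.

\bibitem{ao} N. Aoki, On some arithmetic problems related to the Hodge cycles on the Fermat varieties, {\it Math. Ann.} 266 (1983), 23--54.

\bibitem{bss} M. Bafna, S. Srinivasan and M. Sudan, Local decoding and testing of polynomials over grids, arXiv:1709.06036.

\bibitem{bbw} A. Baker, B. J. Birch and E. A. Wirsing, On a problem of Chowla, {\it J. Number Theory} 5 (1973), 224--236.

\bibitem{bpsw} N. Balaji, S. Perifel, M. Shirmohammadi and J. Worrell, Cyclotomic identity testing and applications, {\it Proc. ISSAC 2021}, 35--42.

\bibitem{ba} H. Bass, Generators and relations for cyclotomic units, {\it Nagoya Math. J.} 27 (1966), 401--407.

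\bibitem{ctv} Q. Cheng, S. P. Tarasov and M. N. Vyalyi, Efficient algorithms for sparse cyclotomic integer zero testing, {\it Theory Comput. Syst.} 46 (2010), 120--142.

\bibitem{cj} J. H. Conway and A. J. Jones, Trigonometric Diophantine equations (On vanishing sums of roots of unity), {\it Acta Arith.} 30 (1976), 229--240.

\bibitem{ko} N. Koblitz and A. Ogus, Algebraicity of some products of values of the $\Gamma$ function, {\it Proc. Sympos. Pure Math.} 33, Part 2 (1979), 343--346.

\bibitem{kz} M. Kontsevich and D. Zagier, Periods, in {\it Mathematics Unlimited: 2001 and Beyond}, Springer, 2001, 771--808.

\bibitem{ku} D. S. Kubert, The universal ordinary distribution, {\it Bull. Soc. Math. France} 107 (1979), 179--202.

\bibitem{lll} A. K. Lenstra, H. W. Lenstra, Jr. and L. Lov\'asz, Factoring polynomials with rational coefficients, {\it Math. Ann.} 261 (1982), 515--534.

\bibitem{ma} H. B. Mann, On linear relations between roots of unity, {\it Mathematika} 12 (1965), 107--117.

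\bibitem{my} G. Myerson, Rational products of sines of rational angles, {\it Aequationes Math.} 45 (1993), 70--82.

\bibitem{ok} T. Okada, On a certain infinite series for a periodic arithmetical function, {\it Acta Arith.} 40 (1982), 143--153.

\bibitem{pl} D. A. Plaisted, New NP-hard and NP-complete polynomial and integer divisibility problems, {\it Theoret. Comput. Sci.} 31 (1984), 125--138.

\bibitem{st} N. Saradha and R. Tijdeman, On the transcendence of infinite sums of values of rational functions, {\it J. London Math. Soc.} 67 (2003), 580--592.

\bibitem{sow} E. C. Sert\"oz, J. Ouaknine and J. Worrell, Computing transcendence and linear relations of 1-periods, arXiv:2505.20397.

\bibitem{wa} L. C. Washington, {\it Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\bibitem{xi} L. Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.

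\bibitem{yl} P. Yuan and J. Li, On the transcendence of some infinite sums, {\it J. London Math. Soc.} 80 (2009), 431--445.

\end{thebibliography}

\end{document}
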